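\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\loc}{\mathrm{Loc}}
\newcommand{\ldo}{\mathrm{LDO}}
\newcommand{\dend}{\mathrm{DEnd}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}

\title{\bf A Homotopy Formula for the Endomorphisms\\
of an Euler-Lagrange Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Markl and Shnider proved that the complex $\dend_*(n)$ of $n$-linear
local differential operators on the horizontal de~Rham complex has no
homology in positive degrees, and they computed its homology in degree
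zero by means of the characteristic. We give a short, self-contained
proof of their full statement (Theorem~\ref{main}). It uses a single
homotopy $h$: take the commutator with a coordinate, then contract with
the corresponding vector field. The operator $\delta h+h\delta$ is
triangular, and the theorem follows from its diagonal entries. As
by-products, we reduce the homology in every degree to that of the
operators which are linear over the forms on the base in their first
argument (Theorem~\ref{alldegrees}), and we write down a cycle in each
class of degree zero (Corollary~\ref{explicit}).
\end{abstract}

\noindent
\begin{tabular}{@{}ll}
{\bf Plan of the paper:} & \ref{intro}.~Introduction\\
& \ref{toy}.~A toy model\\
& \ref{general}.~The general model\\
& \ref{results}.~Main results\\
& \ref{proofs}.~Proofs\\
& \ref{applications}.~Applications
\end{tabular}

\medskip\noindent
{\bf Classification:} 58A12, 58A20, 18G35

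\noindent
{\bf Keywords:} local differential operator, horizontal de~Rham complex,
chain homotopy

\section{Introduction}\label{intro}

Barnich, Fulp, Lada and Stasheff~\cite{BFLS} extended a Poisson bracket of
local functionals to a strong homotopy Lie structure on horizontal forms.
To carry out this construction with differential operators, Markl and
Shnider~\cite{MS} introduced the complexes $\dend_*(n)$ and computed their
homology in nonnegative degrees \cite[Theorem~4.8]{MS}. That theorem is the
subject of this note.

The original proof has two stages. First one keeps only the differential
of the target, and computes the cohomology of the resulting `operator
complex' from a bicomplex whose columns are Koszul complexes. Then one
restores the differential of the source and builds primitives and lifts
component by component, checking at each step that an obstruction is
closed. For finite order operators in total derivatives, the first stage
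is classical; it is done by passing to symbols, see Vinogradov~\cite{Vin}
and Verbovetsky \cite[\S2.2]{Ver}. For the analogous rows of the
variational bicomplex there are explicit homotopies, due to
Tulczyjew~\cite{Tul} and Anderson~\cite{And}. Schiavina and
Schnitzer~\cite{SS} combine Anderson's homotopies with the perturbation
lemma to construct strong homotopy Lie structures. Applied to
$\dend_*(n)$, these methods replace the first stage, and a double complex
or perturbation argument is still needed for the second.

We work on $\dend_*(n)$ directly. Our homotopy is
\[
h(f)=\sum_i\iota_i\circ(f\circ x^i-x^i\circ f),
\]
where $\iota_i$ is contraction with $\partial/\partial x^i$ and $x^i$ is
multiplication by the coordinate, in the first argument or in the value.
Up to normalization, this is the usual Koszul homotopy, which is applied
to symbols in \cite[\S5]{MS}. The point is that, written as a composite of
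maps, it can be differentiated with respect to the \emph{whole}
differential $\delta$ by the Leibniz rule. The proof then consists of this
two-line computation and the inversion of one triangular map. It needs no
operator complex, bicomplex or perturbation lemma, and no induction on
components. The signs in the differential of a tensor product never enter.

Proving acyclicity by showing that a counting operator is null-homotopic
is an old device. It gives the polynomial Poincar\'e lemma, and it is used
in the same way for the chiral de~Rham complex~\cite{MSV}. No result from
the literature is used in the proofs below.

Section~\ref{toy} shows the mechanism in the smallest case and serves only
as motivation. Section~\ref{general} recalls the definitions.

\section{A toy model}\label{toy}

Consider linear differential operators on the complex
$\Omega^0(\R)\to\Omega^1(\R)$, and put $D=d/dx$. An element of degree $1$
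is an operator $b:\Omega^1\to\Omega^0$. An element of degree $0$ is a pair
$(f_0,f_1)$, with $f_0$ acting on $\Omega^1$ and $f_1$ on $\Omega^0$. An
element of degree $-1$ is an operator $c:\Omega^0\to\Omega^1$. The
differential is
\[
\delta b=(Db,\,bD),\qquad \delta(f_0,f_1)=Df_1-f_0D .
\]
Write $A'=Ax-xA$, so that $(qD^r)'=rqD^{r-1}$, and put $hc=(0,c')$,
$h(f_0,f_1)=f_0'$ and $hb=0$. Then $L=\delta h+h\delta$ is given by
\[
Lb=Db'+b,\qquad L(f_0,f_1)=(Df_0',\ Df_1'+f_1-f_0),\qquad Lc=Dc' .
\]
Since $D\circ(qD^r)'=rqD^r+r\frac{dq}{dx}D^{r-1}$, the map $L$ is
triangular. On operators of order $r$, its diagonal entry is $r$ if the
values are $1$-forms and $r+1$ if they are functions. So only the
operators of order zero with values in top forms can contribute to
homology. Integration by parts, $\sum q_rD^r\mapsto\sum(-1)^rd^rq_r/dx^r$,
projects onto these operators, and adding this projection to $L$ replaces
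the zeros on the diagonal by ones. The same happens in general.

\section{The general model}\label{general}

The definitions in this section are those of \cite[\S\S3--4]{MS}. Fix
$N,n\ge1$. The infinite jet bundle of $E=\R^N\times\R\to\R^N$ has
coordinates $x^1,\dots,x^N$ and $u_J$, where $J$ runs over the
multi-indices of length $N$. Let $\loc$ be the algebra of smooth functions
of finitely many of these coordinates, and let $e_i$ be the $i$th unit
multi-index. The total derivatives
\[
D_i=\frac{\partial}{\partial x^i}
+\sum_Ju_{J+e_i}\frac{\partial}{\partial u_J}
\]
are commuting derivations of $\loc$. Put $D^I=D_1^{I_1}\cdots D_N^{I_N}$.
For a finitely supported function $\alpha$ from multi-indices to
nonnegative integers, put
$\partial^\alpha=\prod_J(\partial/\partial u_J)^{\alpha(J)}$. Let
$\deg_f\alpha$ be the largest $|J|$ with $\alpha(J)\ne0$, and let
$\deg_f0=0$.

\begin{definition}\label{ldo}
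The space $\ldo(n)$ of $n$-linear {\em local differential operators}
consists of the maps $A:\loc^{\otimes n}\to\loc$ of the form
\[
A(\varphi_1,\dots,\varphi_n)=\sum
p_{I^1,\dots,I^n;\alpha_1,\dots,\alpha_n}
\prod_{j=1}^nD^{I^j}\partial^{\alpha_j}\varphi_j ,
\]
with coefficients in $\loc$, such that for each $m$ only finitely many
nonzero terms have $\sum_j\deg_f\alpha_j\le m$.
\end{definition}

The sum is finite on any given arguments. It is zero as an operator only
if all coefficients vanish. To see this, take
$\varphi_j=\exp(\xi_j\cdot x+\sum_{|J|\le m}\eta_{j,J}u_J)$ with real
parameters $\xi,\eta$. Then
$A(\varphi_1,\dots,\varphi_n)/\varphi_1\cdots\varphi_n$ is a polynomial in
$\xi,\eta$. A term with coefficient $p$ and all $\deg_f\alpha_j\le m$
contributes $p\prod_j\xi_j^{I^j}\eta_j^{\alpha_j}$ plus terms of lower
degree in $\xi$, and the other terms contribute nothing. The contributions
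of highest degree in $\xi$ therefore cannot cancel.

Let $D_{i,j}$ denote $D_i$ acting on the $j$th argument. Applying
$D_{i,1}+\dots+D_{i,n}$ to the factors of a product amounts to applying
$D_i$ to the product. Using this sum as a variable in place of $D_{i,1}$,
we write each $A\in\ldo(n)$ uniquely in the {\em polarized form}
\begin{equation}\label{polar}
A=\sum_{I,B}q_{I,B}\,D^IB,\qquad q_{I,B}\in\loc ,
\end{equation}
where $B$ runs over the operators
\begin{equation}\label{B}
B(\varphi_1,\dots,\varphi_n)=\partial^{\alpha_1}\varphi_1\cdot
\prod_{j=2}^nD^{I^j}\partial^{\alpha_j}\varphi_j .
\end{equation}
The change of variables does not affect the $\alpha_j$, so the finiteness
condition reads as follows.
\begin{itemize}
\item[(F)] Each $B$ occurs in finitely many terms, and for each $m$ only
finitely many $B$ with $\sum_j\deg_f\alpha_j\le m$ occur.
\end{itemize}

\begin{definition}
The {\em characteristic} of the operator \eqref{polar} is
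\[
\chi(A)=\sum_{I,B}(-1)^{|I|}(D^Iq_{I,B})\,B\in\ldo(n).
\]
\end{definition}

From the definition and the identity
$D_i\circ qD^IB=(D_iq)D^IB+qD^{I+e_i}B$ we get
\begin{equation}\label{chi}
\chi^2=\chi,\qquad \chi(D_iA)=0 .
\end{equation}
The same identity shows that $\ldo(n)$ is stable under $A\mapsto D_iA$. It
is also stable under $A\mapsto AD_{i,j}$. Indeed,
$[\partial/\partial u_J,D_i]$ equals $\partial/\partial u_{J-e_i}$ if
$J_i>0$ and is zero otherwise, so moving $D_i$ to the left of
$\partial^\alpha$ lowers $\deg_f$ by at most one.

Let $X_t=\Omega^{N-t,0}(J^\infty E)$, $0\le t\le N$, be the free
$\loc$-module on the monomials of degree $N-t$ in $dx^1,\dots,dx^N$. Thus
$X_0$ consists of the top forms. Let $D_i$ act on coefficients, and let
$\theta^i$ be left multiplication by $dx^i$. The horizontal differential
$d=\sum_i\theta^iD_i$ makes $X=\bigoplus_tX_t$ a chain complex. Let
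$Y=X^{\otimes n}$ be its tensor power over $\R$, whose differential we also
denote by $d$. A linear map $Y\to X$ is a finite matrix, indexed by a
monomial for each input and one for the output. Its {\em entries} are maps
$\loc^{\otimes n}\to\loc$.

\begin{definition}
The space $\dend_k(n)$ consists of the maps $f=\{f_s:Y_s\to X_{s+k}\}$ with
entries in $\ldo(n)$. The differential of $\dend_*(n)$ is
\begin{equation}\label{delta}
\delta f=d\circ f-(-1)^{\deg f}f\circ d .
\end{equation}
\end{definition}

We abbreviate $\dend_*(n)$ to $\cE$. For $f\in\cE_0$, the component
$f_0:Y_0\to X_0$ has a single entry, and we identify it with that element
of $\ldo(n)$.

\section{Main results}\label{results}

Put
\begin{align*}
K&=\{A\in\ldo(n);\ \chi(A)=0\},\\
Z&=\{A\in\ldo(n);\ \chi(AD_{i,j})=0
\text{ for } 1\le i\le N,\ 1\le j\le n\}.
\end{align*}
The following is \cite[Theorem~4.8]{MS}, where $K$ and $Z$ appear as
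$\Img(a_1)$ and $\Ker(a_0)$.

\begin{theorem}\label{main}
Define $\cB_0:\dend_0(n)\to\ldo(n)$ by $\cB_0(f)=f_0$. Then
\begin{itemize}
\item[(i)] $H_k(\dend_*(n),\delta)=0$ for all $k>0$;
\item[(ii)] $K\subset Z$, and $\cB_0$ induces an isomorphism
$H_0(\dend_*(n),\delta)\cong Z/K$;
\item[(iii)] $\cB_0$ maps the space of $0$-cycles onto $Z$.
\end{itemize}
\end{theorem}

The proof is given in Section~\ref{proofs}. A {\em lift} of $A\in\ldo(n)$
is a cycle $f\in\cE_0$ with $f_0=A$. As in \cite[Corollary~4.9]{MS}, the
theorem settles when lifts exist.

\begin{corollary}\label{lift}
An operator $A\in\ldo(n)$ has a lift if and only if $A\in Z$. If $A\in K$,
it has a lift $f$ with $f_s=0$ for $s\ge2$.
\end{corollary}

\begin{proof}
The first claim is (iii). If $A\in K$, then by (ii) and (iii) it has a lift
of the form $\delta b$, so $A=d\circ b_0$. Replace all $b_s$ with $s>0$ by
zero. The new $\delta b$ is the required lift.
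\end{proof}

\section{Proofs}\label{proofs}

Let $x^i$ denote multiplication by the coordinate on $X$, and let $x^i$ and
$\theta^i$ act on $Y$ through the first factor. Let
$\iota_i:X_t\to X_{t+1}$ be the $\loc$-linear odd derivation with
$\iota_i(dx^i)=1$ and $\iota_i(dx^l)=0$ for $l\ne i$. The operator
$\iota_i\theta^i$ fixes the monomials that do not contain $dx^i$ and kills
the others, so
\begin{equation}\label{count}
\sum_i\iota_i\theta^i=t\quad\text{on }X_t .
\end{equation}

Formula \eqref{delta} defines $\delta$ for homogeneous maps between any
chain complexes, and $\delta(ab)=(\delta a)b+(-1)^{\deg a}a(\delta b)$.
From $d=\sum_i\theta^iD_i$ we obtain
\begin{equation}\label{cartan}
\delta\iota_i=D_i\ \text{ on }X,\qquad
\delta x^i=\theta^i\ \text{ on }X\text{ and on }Y .
\end{equation}
For the statement about $Y$, note that $x^i$ commutes with the summands of
$d$ that act on the last $n-1$ factors.

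Write $[f,x^i]=fx^i-x^if$. An operator $B$ as in \eqref{B} takes only
vertical derivatives of its first argument, so it commutes with $x^i$.
Hence
\begin{equation}\label{comm}
[\,qD^IB,\,x^i\,]=I_i\,qD^{I-e_i}B .
\end{equation}
In particular, $[f,x^i]\in\cE$ whenever $f\in\cE$.

\begin{definition}
Define linear maps $h,L,P:\cE\to\cE$, of degrees $1,0,0$, as follows. Put
\[
hf=\sum_i\iota_i[f,x^i],\qquad L=\delta h+h\delta .
\]
The map $P$ replaces each entry with output in $X_0$ by its characteristic,
and every other entry by zero.
\end{definition}

\begin{lemma}\label{formula}
For $f\in\cE_k$,
\begin{equation}\label{L}
Lf=\sum_i\Bigl(D_i[f,x^i]+\iota_i\theta^if-(-1)^k\iota_if\theta^i\Bigr).
\end{equation}
Moreover, $PL=0$ and $P^2=P$.
\end{lemma}

\begin{proof}
By \eqref{cartan} and the Leibniz rule,
\begin{align*}
\delta\bigl(\iota_i[f,x^i]\bigr)&=D_i[f,x^i]-\iota_i\,\delta[f,x^i],\\
\delta[f,x^i]&=[\delta f,x^i]+(-1)^kf\theta^i-\theta^if .
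\end{align*}
Substituting and summing over $i$ gives \eqref{L}. The map $P$ kills the
first term of \eqref{L} by \eqref{chi}. It kills the other two because the
values of $\iota_i$ have no component in $X_0$. Finally, $P^2=P$ by
\eqref{chi}.
\end{proof}

\begin{lemma}\label{invert}
The map $L+P:\cE\to\cE$ is bijective.
\end{lemma}

\begin{proof}
Call $f\in\cE_k$ {\em elementary} if it has only one nonzero entry and this
entry is a single term $qD^IB$. If its output lies in $X_t$, give it the
{\em weight} $|I|+N-t\ge0$. We evaluate the three sums in \eqref{L} on such
an $f$. By \eqref{comm}, the first has the single entry
\[
|I|\,qD^IB+\sum_iI_i\,(D_iq)\,D^{I-e_i}B .
\]
The second is $tf$, by \eqref{count}. The nonzero entries of the third are
$\pm qD^IB$, with output in $X_{t+1}$. Furthermore, $Pf=f$ if $|I|=t=0$,
and otherwise $Pf$ is zero or elementary of smaller weight. Therefore
\begin{equation}\label{triangular}
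(L+P)f=\max(1,\,|I|+t)\cdot f+
\bigl(\text{finitely many elementary maps of smaller weight}\bigr),
\end{equation}
and all terms on the right have the same $B$ as $f$.

Let $V_B$ be the span of the elementary maps with a given $B$. It is the
direct sum of its parts with fixed $I$ and $t$. By \eqref{triangular},
$L+P$ is triangular on $V_B$ with nonzero scalars on the diagonal. By
induction on the weight, it is bijective on $V_B$.

By (F), an element of $\cE$ is uniquely a sum $\sum_Bf_B$ with
$f_B\in V_B$, and the only restriction is on the set $\{B;\ f_B\ne0\}$.
The map $L+P$ acts term by term, since these sums are finite on any given
arguments. It is bijective on each $V_B$, so neither it nor its termwise
inverse changes that set. Hence it is bijective on $\cE$.
\end{proof}

\begin{proposition}\label{acyclic}
The space $\Ker P$ is a subcomplex of $\cE$, and $L$ maps it bijectively
onto itself. Every cycle $f\in\Ker P$ equals $\delta hg$ for some
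$g\in\Ker P$.
\end{proposition}

\begin{proof}
By Lemma~\ref{formula}, $P(L+P)=P$. So the bijection $L+P$ maps $\Ker P$
onto itself, and there it agrees with $L$. Together with $PL=0$, this gives
$\Ker P=\Img L$, which is a subcomplex because $L$ commutes with $\delta$.
Write a cycle $f\in\Ker P$ as $Lg$ with $g\in\Ker P$. Then
$\delta g\in\Ker P$ and $L\delta g=\delta f=0$. Hence $\delta g=0$ and
$f=Lg=\delta hg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A map of positive degree has no output in $X_0$, so it lies in $\Ker P$.
Part (i) thus follows from Proposition~\ref{acyclic}.

Let $f\in\cE_0$. The part of $f$ with output in $X_0$ is $f_0$, and that of
$\delta f$ is $d\circ f_1-f_0\circ d:Y_1\to X_0$. The entries of
$d\circ f_1$ are killed by $\chi$, by \eqref{chi}. The entries of
$f_0\circ d$ are the operators $\pm f_0D_{i,j}$, one for each pair $(i,j)$.
Thus
\begin{equation}\label{dictionary}
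Pf=0\iff f_0\in K,\qquad\qquad P\delta f=0\iff f_0\in Z .
\end{equation}
For $A\in\ldo(n)$, let $\bar A\in\cE_0$ be the map with $\bar A_0=A$ and
$\bar A_s=0$ for $s>0$.

We prove (iii). If $f$ is a cycle, then $f_0\in Z$ by \eqref{dictionary}.
Conversely, if $A\in Z$, then $\delta\bar A$ is a cycle in $\Ker P$, so
$\delta\bar A=\delta hg$ for some $g\in\cE_{-1}$. Since $hg$ has no output
in $X_0$, the cycle $\bar A-hg$ is a lift of $A$.

We prove (ii). Since $\Ker P$ is a subcomplex, \eqref{dictionary} applied
to $\bar A$ shows that $K\subset Z$. Since it contains $\cE_1$, it also
contains every $0$-boundary. Conversely, every cycle in $\Ker P$ is a
boundary. So a $0$-cycle $f$ is a boundary if and only if $f_0\in K$.
Together with (iii), this gives the isomorphism.
\end{proof}

\section{Applications}\label{applications}

The application of Theorem~\ref{main} to strong homotopy Lie algebras is
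in \cite[\S6]{MS}, and we do not repeat it. Instead we draw two further
consequences from Proposition~\ref{acyclic}, which holds in all degrees.

Put $S_if=\theta^if-(-1)^{\deg f}f\theta^i$ and
\[
T=\{f\in\cE;\ [f,x^i]=0\text{ and }S_if=0\text{ for }1\le i\le N\}.
\]
By \eqref{comm}, the first condition says that only terms with $I=0$ occur
in the entries of $f$. So $T$ consists of the operators that are graded
linear over $\Omega^*(\R^N)$ in their first argument. The next statement is
in the spirit of the comparisons between differential complexes,
$\mathcal D$-modules and modules over the de~Rham algebra due to
Saito~\cite{Sai} and Kapranov~\cite{Kap}.

\begin{theorem}\label{alldegrees}
One has $T=\Ker L$, and $\dend_*(n)=T\oplus\Ker P$ as complexes. The
inclusion $T\subset\dend_*(n)$ induces an isomorphism on homology in every
degree.
\end{theorem}

\begin{proof}
Formula \eqref{L} shows that $T\subset\Ker L$, and
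$\Ker L\cap\Ker P=0$ by Proposition~\ref{acyclic}. That proposition also
shows that $\Ker P$ is acyclic, because $Ph=0$. All the claims therefore
follow once we know that $\cE=T+\Ker P$.

Given $f\in\cE$, put $c=Pf$ and
\[
\tilde c=S_1\cdots S_N(\iota_N\cdots\iota_1c).
\]
The maps $c$, $\iota_l$ and $\theta^l$ commute with each $x^i$, hence so
does $\tilde c$. As the $\theta^i$ anticommute, $S_iS_l=-S_lS_i$ for all
$i,l$, hence $S_i\tilde c=0$. Thus $\tilde c\in T$. The map
$\iota_N\cdots\iota_1c$ has values in $X_N$, so the part of $\tilde c$ with
output in $X_0$ is $\theta^1\cdots\theta^N\iota_N\cdots\iota_1c=c$. It
follows that $f-\tilde c\in\Ker P$.
\end{proof}

Let $\nu=dx^1\wedge\dots\wedge dx^N$. For $A\in\ldo(n)$, define
$\hat A\in\cE_0$ by
\[
\hat A(\varphi_1\mu\otimes\varphi_2\nu\otimes\dots\otimes\varphi_n\nu)
=\chi(A)(\varphi_1,\dots,\varphi_n)\,\mu
\]
for each monomial $\mu$ in the $dx^i$, and by zero when one of the last
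$n-1$ arguments lies in some $X_t$ with $t>0$.

\begin{corollary}\label{explicit}
If $A\in Z$, then $\hat A$ is a cycle whose homology class corresponds to
$A+K$. Moreover, $A$ has a lift $f$ with $f_s=\hat A_s$ for all $s\ge2$.
\end{corollary}

\begin{proof}
The map $\hat A$ commutes with all $x^i$ and $\theta^i$, so $\hat A\in T$
and hence $\delta\hat A\in T$. Since $A-\chi(A)\in K\subset Z$, the
component $\hat A_0=\chi(A)$ lies in $Z$ and is congruent to $A$ modulo
$K$. By \eqref{dictionary}, $\delta\hat A\in T\cap\Ker P=0$. To obtain $f$,
add to $\hat A$ the lift of $A-\chi(A)$ given by Corollary~\ref{lift}.
\end{proof}

The last assertion is in \cite{MS} for $n=1$ (Corollary~3.3) and for
$\chi(A)=0$ (Corollary~4.9).

\end{document}
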